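\documentclass[a4paper,prl,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\De}{\Delta\varepsilon}
\newcommand{\Dc}{\Delta\varepsilon_{\rm c}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Threshold and Frequency Jump of Delayed Phase Transitions in Binary Mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hadron-quark phase transition (PT) that begins some time after a neutron-star merger can shift the gravitational-wave frequency abruptly. This ``delayed PT'' has been identified case by case in simulations and linked to a twin branch of nonrotating stars. We here derive the condition for a sharp first-order PT to be abrupt at its onset. It holds in full general relativity, for arbitrarily fast and differential rotation, whenever the remnant evolves through nondegenerate equilibria. If the pressure peaks at the center, the critical jump in energy density is $\mathcal{S}[(\varepsilon+3p)/2-\omega^2/4\pi]$, where $\omega$ is the central vorticity and $\mathcal{S}\le1$ is an explicit function of the flattening of the isobars. If the pressure peaks on a ring, the critical jump is zero. We also determine when the jump can be arrested at a small quark core, and the size of that core. For rigid rotation the frequency then rises by an amount that is cubic in the distance from the threshold. A twin branch is therefore not required for a delayed PT.
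\end{abstract}

\maketitle

\noindent\emph{Introduction.~}The remnant of a neutron-star merger may become dense enough for a phase transition (PT) to quark matter, which can cause an early collapse \cite{Most} or raise the dominant gravitational-wave frequency \cite{Bauswein}. Weih, Hanauske and Rezzolla \cite{Weih} found a third possibility, the delayed PT (DPT). The remnant radiates first as a hadronic star, then contracts suddenly, and radiates at a higher frequency as a hybrid star. They connected the halt of the contraction to a twin branch in the mass-radius relation of the equation of state (EOS). Later simulations have explored the frequency shift for many EOSs \cite{Prakash,Blacker,Distinct}.

However, we know of no criterion that says when a rapidly rotating remnant has to jump. For a nonrotating star the answer is classical \cite{Ramsey,Lighthill,Seidov,Fraga}: a small core of the new phase is destabilizing if the energy density jumps by more than Seidov's value,
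\begin{equation}
\De_{\rm S}=\tfrac12(\varepsilon+3p),\label{seidov}
\end{equation}
where $\varepsilon$ and $p$ are the hadronic values at the PT and $G=c=1$. Slow rotation is known to lower this threshold in Newtonian gravity \cite{BKBS,Seidov99}. Rapidly rotating hybrid stars have been studied numerically \cite{Zdunik06,Zdunik07,Bozzola}, most recently with postmerger rotation laws that produce rings of quark matter \cite{Staykov}. On numerical grounds, Zdunik \emph{et al.} \cite{Zdunik06} conjectured that rigid rotation neither creates nor removes the unstable segment caused by a PT. In this Letter we obtain the threshold analytically, with no expansion in the rotation rate or the compactness.

It helps to list first what can happen when the maximum pressure of a slowly evolving remnant reaches the PT:\smallskip\\
\textbullet~\textit{Continuous onset}: A quark core grows from zero size and the frequency changes continuously.\\
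\textbullet~\textit{Arrested jump}: The sequence of equilibria breaks off, but a hybrid equilibrium with a small, finite core is available. This is the quasistationary form of the DPT.\\
\textbullet~\textit{Large jump}: The sequence breaks off and there is no equilibrium nearby. The outcome is a DPT with a large core or a collapse.\smallskip\\
We show below how the hadronic remnant and the jump $\De$ select among these cases.

\medskip\noindent\emph{Methods and setup.~}We describe the matter as a barotropic fluid with log-enthalpy $H=\int dp/(\varepsilon+p)$. The hadronic and quark pressures, $p_{\rm h}(H)$ and $p_{\rm q}(H)$, are smooth near the value $H_*$ at which they cross. Quark matter is present where $H>H_*$. When varying $\De$, we rescale $p_{\rm q}-p_{\rm h}$. The function $\varepsilon_{\rm h}(H)$, extended by zero outside the star, is taken to be $C^1$.

The remnant is modeled by stationary, axisymmetric and equatorially symmetric solutions with circular flow and no ergoregion. The rotation law is arbitrary, provided that it determines the angular velocity $\Omega$ smoothly from the metric and one free constant. Euler's equation then reads \cite{FS}
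\begin{equation}
H-\ln u^t+\int u^tu_\varphi\,d\Omega={\rm const}.\label{first}
\end{equation}
The two constants are fixed by the baryon mass $M_b$ and the angular momentum $J$. Everything below applies also to triaxial, rigidly rotating Newtonian remnants with three planes of symmetry.

As the remnant loses angular momentum, the purely hadronic solution $H^{\rm h}$ is compressed, and
\begin{equation}
\xi:=\max H^{\rm h}-H_*
\end{equation}
increases through zero. For $\xi>0$ this solution is only a reference, with the same $M_b$ and $J$ as the hybrid star. We call the solution with $\xi=0$ the onset model and make two assumptions about it.

(A1) Its pressure has a nondegenerate maximum, either at the center or on one equatorial ring. We write $\kappa_i>0$ for the eigenvalues of $-\nabla_i\nabla_jH^{\rm h}$ there. There are three for the center, and two, in the meridional plane, for a ring.

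(A2) It is not itself at a turning or bifurcation point. Precisely, harmonic gauge is nondegenerate, so that the Einstein equations near the onset model are equivalent to their reduced elliptic form, and the linearization of this form at fixed $M_b$ and $J$ is invertible in the usual weighted Sobolev spaces (cf. Ref. \cite{Heilig}).

An equilibrium is called \emph{nearby} if it lies in a small neighborhood of the onset model in these spaces. Nothing is assumed about the shape of its core beyond the symmetries above. The derivations are given in the Supplemental Material.

\medskip\noindent\emph{Results.~}Consider first a central maximum. By (A2), a small core $E$ of proper volume $v$ changes $H$ near the center by
\begin{equation}
H-H^{\rm h}\simeq\De\left[\int_E\frac{d^3y}{|x-y|}+\RR\,v\right].\label{resp}
\end{equation}
The first term is local and has its Newtonian form however compact the remnant is. The readjustment of the whole star enters through the single number $\RR$, a property of the onset model.

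The core must fill exactly the region where $H>H_*$. We solve this free-boundary problem by comparison with ellipsoids. For semiaxes $a_i$, let
\begin{equation}
I(a)=a_1a_2a_3\int_0^\infty\frac{du}{\prod_i(a_i^2+u)^{1/2}},
\end{equation}
and define
\begin{align}
D&=\frac16\min_{a_1a_2a_3=1}\Big[\sum_i\kappa_ia_i^2-4\pi\De\,I(a)\Big],\label{D}\\
\phi(s)&=Ds^2-\frac{4\pi}{3}\De\,\RR\,s^3,\label{phi}
\end{align}
with $a_1=a_2$ in the axisymmetric case. Let $E_s$ be the minimizing ellipsoid scaled by $s$. For a nearby equilibrium with $\xi>0$, let $E_{s_-}$ be the largest such ellipsoid inside the core and $E_{s_+}$ the smallest one containing it. We find
\begin{equation}
\phi(s_+)-o(s_+^3)\le\xi\le\phi(s_-)+o(s_-^3).\label{key}
\end{equation}
A relation of this quadratic-plus-cubic form is known for spherical stars \cite{Lighthill,ZHS,Zdunik07}. Equation \eqref{key} extends it to rapid rotation and to cores of unknown shape.

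The coefficient $D$ changes from positive to negative at
\begin{equation}
\boxed{\Dc=\min_a\frac{\sum_i\kappa_ia_i^2}{4\pi I(a)}
=\mathcal{S}\left[\frac{\varepsilon+3p}{2}-\frac{\omega^2}{4\pi}\right].}\label{crit}
\end{equation}
Here $\omega$ is the angular velocity of the fluid at the center relative to local gyroscopes. The factor $\mathcal{S}\le1$ depends only on the ratios of the $\kappa_i$ and equals one only for spherical isobars. Equation \eqref{crit} reduces to Eq. \eqref{seidov} for a static star and lies strictly below it whenever $\omega\ne0$.

Table \ref{tab} lists values of $\mathcal{S}$, which tends to zero as the central isobars flatten. As an example, the Maclaurin spheroid at the Jacobi bifurcation has axis ratio $0.58$ and $\Omega^2=0.374\,\pi\rho$. Its critical density jump is $0.36\rho$, compared with $0.5\rho$ at rest.

\begin{table}[t]
\caption{The factor $\mathcal{S}$, from the closed form \eqref{closed}. Axis ratios are polar over equatorial.}\label{tab}
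\begin{ruledtabular}
\begin{tabular}{lcccccc}
Central isobars&1&0.77&0.55&0.44&0.34&0.16\\
Critical core&1&0.8&0.6&0.5&0.4&0.2\\
$\mathcal{S}$&1&0.97&0.86&0.76&0.63&0.31
\end{tabular}
\end{ruledtabular}
\end{table}

The three cases of the Introduction now follow.

(i) If $\De<\Dc$, the onset is continuous. Nearby equilibria exist for all small $\xi>0$, and their cores are asymptotically $E_s$ with $s=(\xi/D)^{1/2}$.

(ii) If $\De>\Dc$, a sufficiently small neighborhood of the onset model contains no equilibrium with $\xi>0$. The remnant has to jump.

(iii) If $\De$ is slightly above $\Dc$ and $\RR<0$, the jump is arrested. Nearby equilibria exist as $\xi\to0^+$, and all of them have the core $E_{s_0}$, with
\begin{equation}
s_0=\frac{I_{\rm c}}{2|\RR|}\,\frac{\De-\Dc}{\Dc},\label{s0}
\end{equation}
up to relative errors that vanish at the threshold. Here $I_{\rm c}$ is the value of $I$ for the critical shape with $a_1a_2a_3=1$.

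(iv) If $\RR>0$, the jump is large: the neighborhood in (ii) does not shrink as $\De\to\Dc^+$.

Both signs of $\RR$ occur. A Newtonian sphere of radius $R$ has $\RR=-4/(3R)$ if it is incompressible and $\RR=1/R$ if it is a $\Gamma=2$ polytrope. When $\RR>0$, a jump also occurs slightly below the threshold, though no longer at the onset. Indeed, Eq. \eqref{key} excludes nearby equilibria once $\xi$ exceeds $\max\phi\simeq D^3/(12\pi^2\De^2\RR^2)$.

The picture is different for quasitoroidal remnants, which are used to model the early postmerger phase \cite{Staykov}. The quark matter then appears as a thin ring of cross-sectional radius $s$. Its self-gravity carries a logarithm, and Eq. \eqref{phi} is replaced by
\begin{equation}
\phi(s)=s^2\left[\tfrac12\sqrt{\kappa_1\kappa_2}-2\pi\De\ln(L/s)\right],\label{ringphi}
\end{equation}
where $L$ is a fixed length of the order of the stellar radius. This is negative at small $s$ for every $\De>0$. Hence \emph{the threshold is zero}, and every sharp PT is abrupt. For a weak PT the jump is always arrested, at
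\begin{equation}
\ln\frac{L}{s_0}=\frac{\sqrt{\kappa_1\kappa_2}}{4\pi\De}\,[1+o(1)],\qquad\De\to0 .\label{ring}
\end{equation}
The ring is exponentially thin in this limit, so an abrupt PT need not be an observable one.

We next turn to the gravitational-wave signal. A corotating quadrupolar deformation of a rigidly rotating remnant radiates at $f=\Omega/\pi$. The first law of stellar equilibria gives the change of $f$ caused by a small central core, at fixed $M_b$ and $J$:
\begin{equation}
\Delta f=\frac{\De\,v}{\pi u^t}\left(-\frac{\partial H_c}{\partial J}\right)_{M_b}[1+o(1)].\label{df}
\end{equation}
Here $H_c$ and $u^t$ are central values of the hadronic model. A PT reached by losing angular momentum has $\partial H_c/\partial J<0$, so the shift is always upward. It also measures the excess energy $\De\,v$ of the core. In case (i) it grows continuously, as $\xi^{3/2}$. In case (iii) the frequency takes two distinct values, before and after the PT, which differ by
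\begin{equation}
f^{\rm q}-f^{\rm h}\simeq\frac{I_{\rm c}^3\,(\De-\Dc)^3}{6\,u^t\,\Dc^2\,|\RR|^3}\left(-\frac{\partial H_c}{\partial J}\right)_{M_b}.\label{cubic}
\end{equation}

Finally, an arrested jump does not need a twin branch. Equation \eqref{ring} applies for $\De$ far below Seidov's value. For a central maximum there is an explicit Newtonian example with two incompressible phases. Its nonrotating sequence has no unstable segment at all, yet its slowly rotating sequences jump. The conjecture of Ref. \cite{Zdunik06} therefore does not hold for this EOS.

\medskip\noindent\emph{Conclusions.~}We have obtained an analytic criterion for the abrupt onset of a DPT. It can be evaluated from the curvature of the pressure maximum of a purely hadronic model. The threshold equals Seidov's value for a star at rest, decreases with vorticity and flattening, and vanishes when the maximum leaves the axis. Near the threshold, one further property of the hadronic model decides whether the jump is small. If it is, that property fixes the size of the core and, for rigid rotation, the separation of the two frequencies.

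These results concern equilibria satisfying (A1) and (A2). They do not describe the dynamics of the jump or establish the dynamical stability of the final state, and they do not decide whether a large jump ends in a black hole. Equation \eqref{df} is derived only for rigid rotation. Broad mixed phases, such as the one in Ref. \cite{Weih}, are not covered, and the $25\%$ shift found there lies outside the small-core regime. The criterion could be tested by simulating EOSs with a sharp PT and $\Dc<\De<\De_{\rm S}$.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

\subsection*{Response of the remnant to a small core}

Throughout, $C$ and $c$ are positive constants, and all functions have the symmetries of the remnant. Let $0\le\chi\le1$ be supported near the pressure maximum, with $v=\int\chi\,d^3x$. Replace $p$ by $p_{\rm h}+\chi(p_{\rm q}-p_{\rm h})$, and likewise $\varepsilon$.

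Equation \eqref{first} and the rotation law give $H$ and $u^a$ in terms of the metric and two constants, whatever the phase. We collect these unknowns in $\Psi$. They obey the conditions on $M_b$ and $J$ and
\begin{equation}
g^{ij}\partial_i\partial_jg_{ab}+q_{ab}
=-16\pi\left[(\varepsilon+p)u_au_b+\tfrac12(\varepsilon-p)g_{ab}\right],
\end{equation}
where $q_{ab}$ is quadratic in $\partial g$. By (A2) and the implicit function theorem in $W^{2,4}\subset C^1$, there is a unique nearby solution for each $\chi$. It is an equilibrium precisely when
\begin{equation}
\chi=1\ \text{ where }H>H_*,\qquad\chi=0\ \text{ where }H<H_*.\label{fixed}
\end{equation}

Subtracting the hadronic equations gives exactly
\begin{equation}
\mathcal{L}\,\delta\Psi=\chi\Sigma,\qquad\delta\Psi=\Psi-\Psi^{\rm h},
\end{equation}
where the metric components of the source are
\begin{equation}
\Sigma_{ab}=-16\pi\De\left[u_au_b+\tfrac12g_{ab}+O(H-H_*)\right].
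\end{equation}
The operator $\mathcal{L}$ has principal part $g^{ij}\partial_i\partial_j$. Its coefficients depend on $\Psi$, but converge uniformly to those of the linearization at the onset model as $\xi,v\to0$. Hence $\mathcal{L}^{-1}$ is uniformly bounded.

We construct its kernel by Levi's method \cite{Miranda}. Let $P(x,y)$ be the fundamental solution of $g^{ij}(y)\partial_i\partial_j$, smoothly cut off at large $|x-y|$. Then $\mathcal{L}P=1+Z$ with $Z(x,y)=O(|x-y|^{-2})$, and
\begin{equation}
\mathcal{L}^{-1}=P-PZ+\mathcal{L}^{-1}Z^2.\label{levi}
\end{equation}
The kernel of $PZ$ is $O(1+|\ln|x-y||)$. That of $Z^2$ is $O(|x-y|^{-1})$, which is square integrable in $x$. Since $W^{2,2}\subset C^0$, the last term has a bounded, continuous kernel. The conditions on $M_b$ and $J$ add only finite-rank terms with continuous kernels. It follows that $\delta\Psi=O(v^{2/3})$ and $\partial\,\delta g=O(v^{1/3})$.

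Now vary Eq. \eqref{first}. The change of $\Omega$ induced by the metric cancels, because $\partial\ln u^t/\partial\Omega=u^tu_\varphi$. This leaves $\delta H=\frac12u^au^b\delta g_{ab}$, plus smooth terms proportional to the changes of the two constants. The term $P$ gives $\delta g_{ab}=4\De(u_au_b+\frac12g_{ab})\int\chi/|x-y|$, and $2u^au^b(u_au_b+\frac12g_{ab})=1$. We can therefore write
\begin{equation}
H-H^{\rm h}=\De\int K(x,y)\,\chi(y)\,d^3y,\label{K}
\end{equation}
where the leading term of $K$ is the inverse proper distance and the remainder is at most logarithmic. In particular, $K>0$ when $x$ and $y$ are close.

For a central maximum we need the next term. Scale the coordinates so that $g_{ij}(0)=\delta_{ij}$ in the onset model, and let $r=\max(|x|,|y|)$. Under $x\to-x$, the fields $g_{tt}$ and $g_{ij}$ are even, while $g_{ti}$ and $u^i$ are odd. The three terms of Eq. \eqref{levi} contribute to $K$ as follows.

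The term $P$ gives $[1+O(r^2+|\xi|+v^{2/3})]/|x-y|$, by parity.

In $Z$, the only first derivatives of the metric that survive at the center are $\partial_jg_{ti}$. They couple even components only to odd ones. The odd components of $\Sigma$, and the weights of the odd components in $\delta H$, are both $O(r)$. This part of $Z$ therefore gives $O(r|\ln|x-y||)$. The rest of $Z$ is bounded by $C(r+v^{1/3})|x-y|^{-2}+C|x-y|^{-1}$. It gives a convergent integral plus $O((r+v^{1/3})|\ln|x-y||)$.

The last term of Eq. \eqref{levi} tends to a constant.

The logarithms are absorbed using $b|\ln l|\le b^2/l+b|\ln b|$, valid for $0<b,l\le1$. Calling the sum of the limiting constants $\RR$, we obtain
\begin{equation}
K(x,y)=\frac{1+O(r^2+|\xi|+v^{2/3})}{|x-y|}+\RR+o(1)\label{Kexp}
\end{equation}
as $r,\xi,v\to0$. This is the precise form of Eq. \eqref{resp}. In Newtonian gravity the operator is the Laplacian plus a bounded potential and finite-rank terms, and Eq. \eqref{Kexp} follows in the same way without axisymmetry.

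\subsection*{The comparison ellipsoids}

Let $Q=\frac12\sum_i\kappa_ix_i^2$ and $V_E(x)=\int_Ed^3y/|x-y|$. Inside an ellipsoid with semiaxes $sa_i$ \cite{Chandra},
\begin{equation}
V_E=\pi\Big(Is^2-\sum_iA_ix_i^2\Big),
\end{equation}
where the index symbols obey $\sum_iA_i=2$, $\sum_iA_ia_i^2=I$ and $a_i\,\partial I/\partial a_i=I-A_ia_i^2$. The definition of $I$ gives $I\le\pi a_{\max}a_{\min}$. Thus $I/\sum_i\kappa_ia_i^2\to0$ for degenerate shapes, and the minima in Eqs. \eqref{D} and \eqref{crit} are attained.

At the minimum in Eq. \eqref{D}, the quantity $2\kappa_ia_i^2-4\pi\De(I-A_ia_i^2)$ is the same for all $i$. Its sum over $i$ is $12D$, so
\begin{equation}
\left(\tfrac12\kappa_i+\pi\De A_i\right)a_i^2=D+\pi\De\,I.\label{lagr}
\end{equation}
Multiplying by $x_i^2/a_i^2$ and summing, we find
\begin{equation}
Q-\De\,V_{E_s}=Ds^2\quad\text{on }\partial E_s.\label{bdry}
\end{equation}

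By its definition, $D$ has the sign of $\Dc-\De$. The critical shape is unique. To see this, suppose that $(E,\De)$ and $(E',\De')$ both satisfy Eq. \eqref{bdry} with zero right-hand side, a property that is invariant under scaling. Scale $E'$ to touch $E$ from inside. At the contact point $\De\,V_E=\De'V_{E'}$, so $\De'\ge\De$, with equality only if $E'=E$. Exchanging the roles gives $\De'=\De$ and equal shapes. The minimizers in Eq. \eqref{D} therefore converge to this shape at the threshold, and
\begin{equation}
D=-\tfrac{2\pi}{3}I_{\rm c}(\De-\Dc)[1+o(1)].\label{Dlin}
\end{equation}

Define $\mathcal{S}=8\pi\Dc/\sum_i\kappa_i$. A sphere has $I=2a^2$, so using it as a trial shape gives $\mathcal{S}\le1$. By Eq. \eqref{lagr}, equality holds only if all the $\kappa_i$ coincide.

The trace follows from Raychaudhuri's equation. The flow has no expansion and its acceleration is $-\nabla_aH$, so
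\begin{equation}
-\nabla^a\nabla_aH=4\pi(\varepsilon+3p)+2\sigma^2-2\omega^2 .
\end{equation}
The shear $\sigma$ vanishes on the axis. Hence $\sum_i\kappa_i=4\pi(\varepsilon+3p)-2\omega^2$, which completes Eq. \eqref{crit}.

At $D=0$, Eq. \eqref{lagr} gives $\kappa_i=2\pi\Dc(I/a_i^2-A_i)$. For an oblate core with $\zeta=a_3/a_1$, put $w=\zeta\arccos\zeta/\sqrt{1-\zeta^2}$. Then $I=2wa_1^2$ and $A_1=(w-\zeta^2)/(1-\zeta^2)$, and
\begin{equation}
\frac{\kappa_1}{\kappa_3}=\frac{2w-A_1}{2w\zeta^{-2}-2+2A_1},\quad
\mathcal{S}=\frac{2}{w(2+\zeta^{-2})-1}.\label{closed}
\end{equation}
The isobars have axis ratio $(\kappa_1/\kappa_3)^{1/2}$. As $\zeta\to0$, we have $\kappa_1/\kappa_3\simeq3\zeta^2/4$ and $\mathcal{S}\simeq4\zeta/\pi$.

\subsection*{Size and existence of the core}

We use a version of the sliding method \cite{BN}. By parity, $H^{\rm h}-H_*=\xi-Q+O(|\xi|r^2+r^4)$. Let $\chi_s$ be the indicator function of $E_s$. Equations \eqref{K}, \eqref{Kexp} and \eqref{bdry}, with $K>0$, give on $\partial E_s$
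\begin{align}
H-H_*&\ge\xi-\phi(s)-e(s)&&\text{if }\chi\ge\chi_s,\label{in}\\
H-H_*&\le\xi-\phi(s)+e(s)&&\text{if }\chi\le\chi_s,\label{out}
\end{align}
where $e(s)=o(s^3)+C(|\xi|+v^{2/3})s^2$. These estimates are uniform for $\De$ near $\Dc$.

Take a nearby equilibrium with $\xi>0$. Since $K>0$, the center lies inside the core, so $s_->0$. Each of $\partial E_{s_-}$ and $\partial E_{s_+}$ contains a point where $H=H_*$.

We first show that $s_-$ and $s_+$ are comparable. At the outer contact point, $H-H^{\rm h}\le Cv^{2/3}$ implies $s_+^2\le C(\xi+v^{2/3})$. At the inner one, $H-H^{\rm h}\ge cv/s_+$ implies $Cs_-^2\ge\xi+cv/s_+$. If $\xi\ge v^{2/3}$, this gives $\xi+v^{2/3}\le Cs_-^2$ directly. Otherwise $s_+\le Cv^{1/3}$, so $v/s_+\ge cv^{2/3}$ and the same bound follows.

Thus $s_+\le Cs_-$ and $e(s_\pm)=o(s_\pm^3)$. Evaluating Eqs. \eqref{in} and \eqref{out} at the two contact points proves Eq. \eqref{key}.

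If $D>0$, Eq. \eqref{key} gives $s_\pm\simeq(\xi/D)^{1/2}$. If $D<0$, its right-hand side is negative for all small $s_-$, which contradicts $\xi>0$ and proves (ii). If also $\RR>0$, this holds on an interval of $s_-$ that is independent of $D$, which proves (iv). If $\RR<0$ and $|D|$ is small, then as $\xi\to0^+$ both $s_\pm$ are forced to the positive zero of $\phi$. That zero is $3|D|/(4\pi\De|\RR|)$, and Eq. \eqref{Dlin} turns it into Eq. \eqref{s0}.

It remains to show that the equilibria in (i) and (iii) exist. Let $\hat s=(\xi/D)^{1/2}$ in case (i). In case (iii) let $\hat s=s_0$ and $0<\xi\ll s_0^3$. Fix a small $\eta>0$ and consider the convex, weakly compact set
\begin{equation}
\mathcal{C}=\{\chi:\ \chi_{(1-\eta)\hat s}\le\chi\le\chi_{(1+\eta)\hat s}\}.
\end{equation}
For $\hat s$ small enough, $\xi-\phi(s)>e(s)$ when $s\le(1-\eta)\hat s$. Likewise $\xi-\phi(s)<-e(s)$ when $s\ge(1+\eta)\hat s$, within a fixed neighborhood of the center. Outside that neighborhood $H<H_*$, because $\delta H=O(v^{2/3})$.

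By Eqs. \eqref{in} and \eqref{out}, every $\chi\in\mathcal{C}$ therefore produces an $H$ that exceeds $H_*$ in the inner ellipsoid and is below $H_*$ outside the outer one. Assign to $\chi$ all functions with values in $[0,1]$ that satisfy Eq. \eqref{fixed} for this $H$. They form a nonempty convex subset of $\mathcal{C}$. The assignment has a closed graph, since weak convergence of $\chi$ implies uniform convergence of $H$. The Kakutani--Fan theorem \cite{Fan} gives a fixed point, which is the required equilibrium.

\subsection*{Quasitoroidal remnants}

For a ring we integrate Eq. \eqref{K} over the azimuth. The inverse distance gives a logarithm, and the logarithmic remainder gives a bounded term. In terms of proper distance and area in the meridional plane, the kernel is
\begin{equation}
K_2(x,y)=2[1+o(1)]\ln(L/|x-y|)>0,
\end{equation}
where $o(1)$ vanishes as the neighborhood shrinks.

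Center the coordinates on the maximum of $H^{\rm h}$, and let $E_s$ be the ellipse $Q\le\frac12\sqrt{\kappa_1\kappa_2}\,s^2$, whose area is $\pi s^2$. On its boundary,
\begin{equation}
\int_{E_s}K_2\,d^2y=2\pi s^2\ln(L/s)\,[1+o(1)].
\end{equation}
Equations \eqref{in} and \eqref{out} then hold with $\phi$ given by Eq. \eqref{ringphi}, and with a relative error $o(1)$ in each of its two terms.

For $\xi>0$ the inner contact point gives
\begin{equation}
4\pi\De\ln(L/s_-)\le\sqrt{\kappa_1\kappa_2}\,[1+o(1)].
\end{equation}
The core thus cannot be arbitrarily thin, whatever the value of $\De>0$. As $\xi\to0^+$, the outer contact point gives the reverse inequality for $s_+$. For small $\De$ this makes $s_+$ small, so the errors vanish and Eq. \eqref{ring} follows. Existence follows from the fixed-point argument above, with bounding ellipses of size $L\exp[-(1\pm\eta)\sqrt{\kappa_1\kappa_2}/(4\pi\De)]$.

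\subsection*{On the frequency shift}

For rigid rotation, $\Omega$ is one of the constants in $\Psi$. Its component of the kernel \eqref{levi} is continuous. A small central core therefore gives
\begin{equation}
\delta\Omega=\De\,v\,[\Lambda+o(1)],
\end{equation}
where $\Lambda$ depends only on the onset model. We may compute $\Lambda$ from any source of the same form that concentrates at the center.

Take the smooth change of EOS $\delta p=\alpha\,\Pi(H)$. Here $\Pi=0$ for $H<H_*-b$, and $\Pi'$ is nonnegative and increasing, so that $\Pi\le b\,\Pi'$ in the onset model. Since $\varepsilon+p=dp/dH$, this acts like a core with $\De\,\chi=\alpha\Pi'$, up to relative terms $O(b)$.

At fixed baryon density, the energy density changes by $-\delta p$. The variational principle for rigidly rotating stars \cite{HS} then gives, at fixed $M_b$,
\begin{equation}
dM=\Omega\,dJ-d\alpha\int\Pi(H)\sqrt{-g}\,d^3x .
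\end{equation}
Equating mixed derivatives,
\begin{equation}
\frac{\partial\Omega}{\partial\alpha}
=-\int\Pi'(H)\left[\frac{\partial H}{\partial J}+O(b)\right]\sqrt{-g}\,d^3x .
\end{equation}
At the center $\sqrt{-g}=1/u^t$. Letting $b\to0$ gives $\Lambda=-(\partial H_c/\partial J)/u^t$, which is Eq. \eqref{df}. Inserting $v=4\pi s_0^3/3$ gives Eq. \eqref{cubic}.

\subsection*{A DPT without twin stars}

Consider two incompressible Newtonian phases with densities $\rho$ and $(1+q)\rho$ \cite{Ramsey,Seidov99}. For a static star with fractional core radius $z$, the transition pressure and the mass are
\begin{equation}
p_*=\tfrac{2\pi}{3}\rho^2R^2B,\qquad M=\tfrac{4\pi}{3}\rho R^3(1+qz^3),
\end{equation}
where $B=1-(1-2q)z^2-2qz^3$. At fixed $p_*$,
\begin{equation}
\frac{d\ln M}{dz}=\frac{3qz^2}{1+qz^3}+\frac{3z(1-2q+3qz)}{B}.\label{ramsey}
\end{equation}
This is positive for all $0<z<1$ if $q\le1/2$. There is then no twin branch.

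The density does not vanish at the surface here, but Eq. \eqref{Kexp} can be obtained directly, because the displaced surface produces a potential that is harmonic near the center. At fixed $M$, a central excess mass $m$ changes the radius by $-m/(4\pi\rho R^2)$. Requiring $H=0$ on the new surface gives $\delta H=m/r-4m/(3R)$, so $\RR=-4/(3R)$. The sphere has no zero mode with the assumed symmetries, so $\RR$ stays negative for slow rotation.

As a check, Eq. \eqref{s0} predicts $s_0/R=\frac34(1-1/2q)$ for a static star with $q$ just above $1/2$. Expanding Eq. \eqref{ramsey} and solving $M(z)=M(0)$ gives the same value.

For slow rotation, $\mathcal{S}=1-O(\Omega^4)$ and the critical density jump is $\rho/2-\Omega^2/4\pi$. The EOS with $q=1/2$ is thus in case (iii) at every small $\Omega\ne0$. Using $H_c=\frac{2\pi}{3}\rho R^2-\frac13\Omega^2R^2$ and $J=\frac25MR^2\Omega$, we find to leading order
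\begin{equation}
\frac{s_0}{R}=\frac{3\Omega^2}{8\pi\rho},\qquad
\frac{\Delta f}{f}=\frac{5m}{3M}=\frac56\left(\frac{s_0}{R}\right)^3.
\end{equation}
The factor $5/3$ provides a second check, since the moment of inertia scales as $R^5$ and $\delta R/R=-m/3M$.

For comparison, a $\Gamma=2$ polytrope has $\delta H=(m\cos kr+\beta\sin kr)/r$ with $kR=\pi$. Mass conservation requires $\delta H'(R)=0$, so $\beta k=m/R$ and $\RR=1/R$.

\subsection*{Remnants without angular-momentum transport}

We have kept the form of the rotation law fixed. On short timescales, each fluid ring conserves its specific angular momentum $j$ instead. We show in Newtonian gravity, without using (A2), that this does not remove the instability above the threshold.

Let $\mu(\varpi)$ be the mass within cylindrical radius $\varpi$. Keep $j(\mu)$ fixed, assuming it smooth inside the star with $j=O(\mu)$ at the axis. The rotational energy is
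\begin{equation}
T=\int_0^\infty\frac{\mathcal{J}(\mu(\varpi))}{\varpi^3}\,d\varpi,\qquad
\mathcal{J}(\mu)=\int_0^\mu j^2d\mu' .
\end{equation}
In the onset model, raise the density by $\Delta\rho$ in $E_s$. Remove the same mass with a fixed smooth profile, located inside the star and away from the core and the axis. The first variation of the total energy vanishes, and the remaining terms are as follows.

In the core, the enthalpy during the compression never exceeds $H_*$. The internal energy thus contributes at most $\Delta\rho\int_{E_s}Q\,d^3x\,[1+o(1)]$. The self-gravity of the added mass contributes $-\frac12\Delta\rho^2\int_{E_s}V_{E_s}d^3x$. Internal and gravitational terms involving the removed mass are $O(s^6)$. Since $\mathcal{J}''=O(\varpi^2)$ and $|\delta\mu|\le C\min(s\varpi^2,s^3)$, the rotational term is $O(s^6|\ln s|)$.

With $\int_{E_s}x_i^2\,d^3x=vs^2a_i^2/5$ and $\int_{E_s}V_{E_s}d^3x=4\pi Ivs^2/5$, the energy changes by
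\begin{equation}
\delta\mathcal{E}\le\tfrac35\Delta\rho\,v\,Ds^2+o(s^5).
\end{equation}
This is negative above the threshold \eqref{crit}, so the onset model is not a local minimum of the energy. For a ring, self-gravity lowers the energy by at least $cs^4|\ln s|$, while all other terms are $O(s^4)$. The same conclusion then holds for every $\Delta\rho>0$.

\end{document}
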